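\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\SL}{\operatorname{SL}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\title{Essential spheres in real projective three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Choi, a closed real projective three-manifold decomposes into concave affine pieces and $2$-convex pieces. The $2$-convex pieces are known to be irreducible when the structure is affine. The proof uses a linear height function, which a projective manifold does not have. As our main result we prove that the universal covering of every $2$-convex real projective three-manifold is contractible or is the three-sphere. We deduce that a projective structure on a non-trivial connected sum must contain a piece of half-Hopf type, much as a foliation of such a manifold must contain a Reeb component. We also show that a non-trivial connected sum can be the quotient of a domain in the projective sphere $\bbS^n$, $n\geq 3$, if and only if $n$ is even.
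\end{abstract}

\tableofcontents

\section{Introduction}
A \emph{real projective structure} on an $n$-manifold is an atlas with values in the sphere $\bbS^n$ of rays in $\bbR^{n+1}$ and with coordinate changes in $\SL^{\pm}(n+1,\bbR)$. Flat affine structures and metrics of constant curvature are special cases. Up to a double covering, every closed three-manifold with one of Thurston's geometries is real projective. It is much less clear how such structures behave under the first step of the geometric decomposition, which cuts along spheres. Cooper and Goldman \cite{CG} showed that $\RP^3\#\RP^3$ is not real projective, and they asked whether any connected sum is. The same question for affine structures had been raised earlier by Goldman, see \cite{C3}.

The structure theory for this problem is due to Choi \cite{C1,C3}. He cuts a closed real projective three-manifold into \emph{concave affine} pieces, which are of a very special kind, and pieces which are \emph{$2$-convex} in the sense of Carri\`ere \cite{Ca}. In \cite{C2} he proved that $2$-convex \emph{affine} three-manifolds are irreducible. From this he deduced that a closed \emph{affine} three-manifold is prime unless it contains a \emph{toral $\pi$-submanifold} \cite[Corollary 1.4]{C3}. This is a solid torus or solid Klein bottle, whose basic example is the quotient of a closed half-space, punctured at a boundary point, by a linear expansion. Choi and Wu showed that closed quotients of domains in $\bbR^3$ are prime \cite[Corollary 1.5]{C3}.

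Choi's decomposition holds for all projective structures, but these topological conclusions were obtained only for affine ones. The difference is a real one. In $\bbR^3$ every closed surface has a point of convexity, where it can be pushed inwards. In $\bbS^3$ there are closed saddle surfaces, and even saddle spheres which are not great spheres \cite{MM,Pa}.

As our main result we prove that \emph{the universal covering of a $2$-convex real projective three-manifold is either $\bbS^3$ or contractible} (Theorem \ref{thm:main}). No assumption is made on compactness, on the holonomy, or on the development map. It follows that \emph{every real projective structure on a non-trivial connected sum of closed three-manifolds contains a toral $\pi$-submanifold} (Theorem \ref{thm:reeb}). This is an analogue of Novikov's theorem on Reeb components \cite{No}. For quotients of domains we answer the question of Cooper and Goldman in all dimensions: \emph{a non-trivial connected sum of closed $n$-manifolds, $n\geq3$, can be the quotient of a domain in $\bbS^n$ if and only if $n$ is even} (Theorems \ref{thm:odd} and \ref{thm:even}). We do not decide whether a three-dimensional connected sum can carry a structure which does contain toral $\pi$-submanifolds.

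The method has a parallel in Baues' account \cite{Ba} of flat affine surfaces. There a turning number, controlled by the flat structure, is compared with the Poincar\'e--Hopf theorem to give Benz\'ecri's theorem. The non-homogeneous tori are then cut into Benoist's bricks \cite{Be}, which are punctured half-planes divided by an expansion. Toral $\pi$-submanifolds are the three-dimensional form of these bricks. We apply a turning number argument to a sphere inside the manifold and to its projective dual, and find that the two counts have opposite signs. The sphere comes from an obstacle problem for harmonic maps. Strict $2$-convexity of the obstacle forces it to be uniformly saddle-shaped wherever it touches.\\

In Section 2 we prove the turning number theorem. In Section 3 we exhaust a $2$-convex manifold by strictly $2$-convex compact domains, and in Section 4 we construct saddle spheres in such domains. Section 5 contains the proofs of the main theorem and of the criterion for closed manifolds. Appendix A treats quotients of domains in odd dimensions. Appendix B gives the examples in even dimensions, which also show that the main theorem has no analogue there.

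\section{A theorem of Benz\'ecri type for saddle spheres}
We view $\bbS^3$ as the unit sphere in $\bbR^4$. Almgren \cite{Alm} showed that a minimal two-sphere in $\bbS^3$ is a great sphere. Related results for uniformly elliptic equations go back to Alexandrov, see \cite{HNY,GMT}. We need a version for branched surfaces of low regularity.

\begin{theorem}\label{thm:saddle}
Let $u:S^2\to\bbS^3$ be a non-constant weakly conformal map of class $W^{2,p}$, $p>2$, which locally satisfies $|\Delta u|\le C|\nabla u|$. Then $u$ is an immersion outside a finite set. Suppose that its shape operator $A$ satisfies
\begin{equation}\label{eq:saddle}
\det A\le -c\,|A|^2\quad\text{almost everywhere, for some } c>0 .
\end{equation}
Then $u$ is an open map onto a great sphere.
\end{theorem}

\begin{proof}
In a conformal coordinate, $u_z$ solves $\partial_{\bar z}u_z=Bu_z$ for a bounded matrix function $B$. By the similarity principle \cite[\S2.3]{MS}, $u_z$ is locally the product of a continuous invertible matrix and a holomorphic vector. So its zeros are isolated, and near a zero $u_z=z^ma(z)$, where $a$ is continuous and $a(0)\neq0$. The tangent planes of $u$ therefore extend to a continuous oriented plane bundle $E$ over $S^2$. Its unit normal $\nu:S^2\to\bbS^3$ is continuous, and of class $W^{1,p}$ away from the branch points. We have $E=\{u,\nu\}^\perp$ and $d\nu=-A\circ du$.

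Let $V$ be a vector field with isolated zeros, none of which is a branch point. The section $du(V)$ of $E$ has the same index as $V$ at these zeros, and it has turning number $m$ at a branch point. By the Poincar\'e--Hopf theorem the Euler number of $E$ is
\begin{equation}\label{eq:count1}
e(E)=2+\textstyle\sum m\ \geq 2 .
\end{equation}

We repeat this count for $\nu$. Given $b\in S^2$, choose orthonormal coordinates in which $u(b)=e_0$, $\nu(b)=e_3$, and $e_1,e_2$ is a positive basis of $E_b$. Near $b$ put
$$x=(u_1,u_2)/u_0,\qquad y=(\nu_1,\nu_2)/\nu_3,\qquad w=\nu_0/\nu_3 .$$
Then $dy=L\circ d\nu$, where $L:E\to\bbR^2$ is an orientation preserving trivialization near $b$. By \eqref{eq:saddle}, the complex conjugate of $y$ is quasiregular. This includes the branch points of $u$, since isolated singularities of bounded quasiregular maps are removable. By Stoilow's theorem \cite[\S5.5]{AIM}, either $y$ is constant near $b$, or
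$$y=\bar\zeta^{\,k},\qquad k=k_b\geq1,$$
for an orientation preserving quasiconformal coordinate $\zeta=\zeta_b$ centered at $b$. The first alternative holds exactly where $\nu$ is locally constant, and the dichotomy shows that this set is open and closed. If it is all of $S^2$, then $u$ is a holomorphic map to the great sphere $\nu^\perp$, and we are done. Assume that it is empty.

The relations $\langle u,\nu\rangle=\langle u,d\nu\rangle=0$ give $dw=-x\cdot dy$. Consider a point where $u$ is unbranched and $y$ is locally injective. Quasiconformal changes of variable preserve $W^{1,2}_{\rm loc}$ and the chain rule. So $w$, as a function of $y$, has the continuous weak gradient $-x$, and it is of class $C^1$. Consequently, \emph{in the coordinate $\zeta_b$, the map $\nu$ is a $C^1$-immersion with tangent planes $E$ on a punctured neighborhood of $b$}. This includes $b$ itself if $k_b=1$ and $u$ is unbranched at $b$. In particular $k_{b'}=1$ for all $b'\neq b$ near $b$. Thus the set $\mathcal B$ of points where $k_b>1$ or $u$ is branched is finite.

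Shrink the domain of each $\zeta_b$ so that it contains no point of $\mathcal B$ other than $b$. On an overlap, two such coordinates are $C^1$-parametrizations of the same immersed surface. So they define a new $C^1$-structure on $S^2$. In this structure $d\nu:TS^2\to E$ is an orientation \emph{reversing} isomorphism outside $\mathcal B$, and $L\circ d\nu=d(\bar\zeta^{\,k})$ near $b\in\mathcal B$. Take a vector field $V$ for the new structure, with isolated zeros outside $\mathcal B$. Counting the indices of $d\nu(V)$ gives
$$e(E)=-2-\textstyle\sum_{b\in\mathcal B}(k_b-1)\ \le -2 ,$$
which contradicts \eqref{eq:count1}.
\end{proof}

\section{Real projective structures and $2$-convexity}

\subsection{Development map and boundary distance}
\begin{definition}[\textbf{$2$-convex manifolds} \cite{Ca,C1}]
Let $T\subset\bbR^3$ be a closed tetrahedron, and let $T'$ be $T$ with the interior of one face removed. A real projective three-manifold $M$ is \emph{$2$-convex} if every non-degenerate projective map $T'\to M$ extends to $T$.
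\end{definition}

Using $n$-simplices one defines $(n-1)$-convexity in dimension $n$ in the same way. The property passes to covering spaces.

\begin{example}[\textbf{Complements of unions of segments}]\label{ex:segments}
Let $\Lambda\subset\bbS^n$ be closed, and suppose that each of its points is an interior point of a geodesic segment in $\Lambda$. Then $\bbS^n-\Lambda$ is $(n-1)$-convex. Indeed, suppose that $\Lambda$ meets a simplex only inside one open face, and take an extreme point of the convex hull of the intersection. A segment of $\Lambda$ through this point cannot enter the interior of the simplex. So it is tangent to the face, which contradicts extremality.
\end{example}

For the rest of this section, $X$ is a simply connected $2$-convex three-manifold without boundary, different from $\bbS^3$. Let $D:X\to\bbS^3$ be its development map. We give $X$ the pulled back round metric and identify small balls in $X$ with their images. Let $\delta(x)$ be the supremum of all $r\le\pi$ such that every geodesic of length $r$ issuing from $x$ exists in $X$. The open ball of radius $\delta(x)$ about $D(x)$ lifts to $X$, and $\delta$ is $1$-Lipschitz.

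\begin{lemma}\label{lem:half}
We have $\delta\le\pi/2$.
\end{lemma}
\begin{proof}
Suppose $r=\delta(x)>\pi/2$. The complement $C$ of the open ball of radius $r$ about $D(x)$ is a strictly convex ball or a point. Consider a geodesic of length $r$ from $D(x)$, with endpoint $\xi\in C$. Choose a small tetrahedron which contains the final part of the geodesic and meets $C$ only in $\xi$, an interior point of one face. By $2$-convexity the geodesic lifts together with its endpoint. If $r<\pi$, this contradicts the definition of $\delta$. If $r=\pi$, the lift of $\bbS^3-\{\xi\}$ extends over $\xi$, so that $X=\bbS^3$.
\end{proof}

The next lemma is a real counterpart of the Oka--Takeuchi estimate for the boundary distance of a pseudoconvex domain \cite{Ta}.

\begin{lemma}[Minimum principle]\label{lem:min}
Let $\Delta\subset X$ be a small totally geodesic triangle, and let $x$ be an interior point of $\Delta$. Let $\lambda$ be a linear form on $\bbR^4$ which is positive on $\Delta$. If $\sin\delta>\lambda$ on $\partial\Delta$, then $\sin\delta(x)>\lambda(x)$.
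\end{lemma}
\begin{proof}
Let $v\in\bbR^4$, $|v|\le1$, lie outside the linear span of $\Delta$. The map $(y,t)\mapsto[y+t\lambda(y)v]$ identifies $\Delta\times[0,1]$ with a convex prism in $\bbS^3$. For $y\in\partial\Delta$, the segment $\{y\}\times[0,1]$ stays within distance $\arcsin\lambda(y)<\delta(y)$ of $y$, and so it lifts to $X$.

Let $t_1>0$ be the supremum of all $t$ for which $\Delta\times[0,t]$ lifts. Let $T$ be a tetrahedron with face $\Delta\times\{t_1\}$ and opposite vertex in $\Delta\times\{0\}$. The complement of this open face in $T$ lifts. Hence $T$ lifts, and with it $\Delta\times[0,t_1]$. Since lifting is an open condition, $t_1=1$.

So the segment $[x+t\lambda(x)v]$, $0\le t\le 1$, lifts. The hypothesis persists when $\Delta$ is rotated slightly about $x$. The conclusion therefore holds for all $v\notin\bbR x$ with $|v|\le1$. If $\lambda(x)<1$, these segments include every geodesic of length $\arcsin\lambda(x)$ from $x$, and the claim follows. If $\lambda(x)\geq1$, we may increase $\lambda$ slightly and assume $\lambda(x)>1$. Taking $v$ near $-x$ then gives $\delta(x)>\pi/2$, contrary to Lemma \ref{lem:half}.
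\end{proof}

\subsection{Exhaustion by strictly $2$-convex domains}
Let $W=\{F\le0\}$ be a compact domain with smooth boundary, where $dF\neq0$ on $\partial W$. We call $W$ \emph{strictly $2$-convex} if, at each boundary point, $\Hess F$ is positive on some vector of $\ker dF$.

\begin{proposition}\label{prop:exhaust}
Every compact connected set $K\subset X$ is contained in a strictly $2$-convex compact domain.
\end{proposition}

The proof takes three steps.

\paragraph{A proper function.}
Choose $\epsilon_0>0$ with $\sin\delta>2\epsilon_0$ on $K$, and put $a=\epsilon_0/8$. Let $X_1$ be the component of $\{\delta>a\}$ which contains $K$, and let $\rho_0$ be the path distance in $X_1$ from a point of $K$. The sets $\{\rho_0\le R\}$ are relatively compact in $X$, as one sees by increasing $R$ in steps of $a/2$. Average $\rho_0$ against a smooth radial kernel of radius $a$. On $X_2=X_1\cap\{\delta>2a\}$ this gives a smooth function $\rho\geq0$ with bounded gradient and Hessian, and with $|\rho-\rho_0|\le a$.

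Put $\epsilon=\epsilon_0e^{\eta\rho}$. For small $\eta>0$ we have $\epsilon<2\epsilon_0$ on $K$, and
\begin{equation}\label{eq:conv}
\epsilon''+\epsilon\geq\epsilon_0/2
\end{equation}
along all unit speed geodesics in $X_2$. Define $\varphi=\sin\delta-\epsilon$ on $X_2$. It is positive on $K$. On $\{\varphi\geq-\epsilon_0/2\}$ we have $\delta\geq4a$ and $\rho$ is bounded, so this set is compact. Put
$$S=\{-\epsilon_0/2\le\varphi\le0\} .$$
Fix $r>0$ so small that $4r<a$, that $K$ has distance more than $4r$ from $\{\varphi\le0\}$, and that $\varphi\geq-\epsilon_0/2$ within distance $r$ of $\{\varphi\geq0\}$.

We claim that, for $r$ small enough, \emph{every plane through a point $x\in S$ contains a point $y$ with $d(x,y)\le r$ and $\varphi(y)<0$}. Let $\lambda_0$ be the linear form which agrees with $\epsilon$ to first order at $x$. By \eqref{eq:conv}, $\epsilon-\lambda_0\geq\frac12\epsilon_0(1-\cos t)$ at distance $t\le r$ from $x$. Put $\lambda=\lambda_0+\varphi(x)\langle\,\cdot\,,x\rangle$, so that $\lambda(x)=\sin\delta(x)$. If $r$ is small, then $\lambda$ is positive on the $r$-ball about $x$, for all $x$ in the compact set $S$. Take a triangle in this ball which lies in the given plane and surrounds $x$. By Lemma \ref{lem:min}, its boundary contains a point $y$ with $\sin\delta(y)\le\lambda(y)$. With $t=d(x,y)>0$ we get
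$$\varphi(y)\le\varphi(x)\cos t-\tfrac12\epsilon_0(1-\cos t)<0 ,$$
as claimed.

\paragraph{A geodesic graph.}
The set $\{\varphi<0\}$ is open. So the claim implies that each $x\in S$ is an interior point of the convex hull of finitely many points of $\{\varphi<0\}$ at distance less than $2r$ from $x$. The same points serve for a neighborhood of $x$. By compactness there is a finite set of \emph{vertices} in $\{\varphi\le0\}$ with two properties:
\begin{enumerate}
\item each $x\in S$ is interior to the convex hull of the vertices at distance less than $2r$ from $x$;
\item each point of $\{\varphi=0\}$ has distance less than $r$ from some vertex.
\end{enumerate}
Join each vertex in $S$ by geodesic edges to all other vertices at distance less than $2r$. For an edge $e$ put $f_e=r-d(\,\cdot\,,e)$, and define
$$W_0=\{\varphi>0\}\cap\{f_e\le0\text{ for all }e\} .$$
By (2), $\max f_e>0$ on $\{\varphi=0\}$, so $W_0$ is compact. All $f_e$ are negative on $K$.

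Suppose that $x\in W_0$ and $f_e(x)=0$. The point of $e$ nearest to $x$ is not a vertex. Otherwise this vertex would lie in $S$. By (1), some edge at it would make an acute angle with the direction to $x$, and this edge would come closer to $x$ than $r$. So, near $x$, the function $d(\,\cdot\,,e)$ is the distance to a great circle. Therefore $f_e$ is smooth there, $df_e\neq0$, and $\Hess f_e$ has the eigenvalue $\tan r>0$ on $\ker df_e$.

\paragraph{Rounding the corners.}
We smooth each $f_e$ away from $W_0\cap\{f_e=0\}$, without changing $W_0$. Then we add small constants to the $f_e$. This preserves the properties just established, and by Sard's theorem it achieves that the $f_e$ which vanish at a point of $W_0$ have linearly independent differentials there. Put
$$F_N=\tfrac1N\log\textstyle\sum_e e^{Nf_e},\qquad W=\{\varphi>0\}\cap\{F_N\le0\}.$$
For large $N$ we have $K\subset W\subset W_0$. On $\{F_N=0\}$ the weights $\theta_e=e^{Nf_e}$ have sum one, $dF_N=\sum\theta_e\,df_e$, and
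\begin{equation}\label{eq:hess}
\Hess F_N=\textstyle\sum\theta_e\Hess f_e+N\sum\theta_e\,df_e^2\qquad\text{on }\ker dF_N .
\end{equation}
Suppose that $W$ fails to be smooth and strictly $2$-convex at points $x_N$, with $N\to\infty$. We may assume that the $x_N$ converge to some $x$ and that the weights converge. A limit weight can be positive only if $f_e(x)=0$. By independence, the limit of $dF_N$ is non-zero. If only one limit weight is positive, the first sum in \eqref{eq:hess} converges to $\Hess f_e$ on $\ker df_e$, which has a positive direction, and the second sum is non-negative. If at least two are positive, the corresponding $df_e$ do not vanish on the limit kernel, so the second term tends to $+\infty$ in some direction. Both cases give a contradiction. This proves Proposition \ref{prop:exhaust}.

\section{Construction of saddle spheres}
We use the following two results.
\begin{enumerate}
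\item A compact Riemannian manifold with smooth boundary, with its length metric, is locally ${\rm CAT}(\kappa)$ for some $\kappa$ \cite{ABB}. After rescaling, it is locally ${\rm CAT}(1)$.
\item Let $Y$ be a compact locally ${\rm CAT}(1)$ space, and let $f:S^2\to Y$ be continuous and of finite energy. Then either $f$ is homotopic to a harmonic map, or there is a non-constant conformal harmonic map $S^2\to Y$ \cite{BFH1}. Here harmonic means locally energy minimizing. Such maps are locally Lipschitz \cite{BFH2}.
\end{enumerate}
The second result extends a theorem of Sacks and Uhlenbeck. The variational argument below is standard for obstacle problems, compare \cite{Du}.

\begin{proposition}\label{prop:sphere}
Let $W\subset X$ be a connected strictly $2$-convex compact domain with $\pi_2(W)\neq0$. Then there is a map $u:S^2\to W$ such that $D\circ u$ satisfies all assumptions of Theorem \ref{thm:saddle}, including \eqref{eq:saddle}.
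\end{proposition}
\begin{proof}
By (1) and (2) there is a non-constant Lipschitz map $u:S^2\to W$ which locally minimizes the Dirichlet energy $\mathcal E$ among maps into $W$. We work in a small conformal disc and regard $u$ as a map to $\bbR^4$. Let $\tau=\Delta u+|\nabla u|^2u$ be its tension field, at first in the sense of distributions.

Let $\Pi$ be the nearest point projection of a neighborhood of $W$ onto $W$. Its local Lipschitz constant at $y$ is at most $1+C\,d(y,W)$. For a compactly supported Lipschitz vector field $\xi$ along $u$, put $v_t=\exp_u(t\xi)$. Then
$$\mathcal E(u)\le\mathcal E(\Pi\circ v_t)\le\mathcal E(v_t)+C'|t|\int|\xi|\,|\nabla v_t|^2 .$$
Letting $t\to0$ from both sides gives $|\int\langle\tau,\xi\rangle|\le C'\int|\xi|\,|\nabla u|^2$. So $\tau$ is a function with $|\tau|\le C'|\nabla u|^2$. Since $u$ is Lipschitz, it follows that $|\Delta u|\le C''|\nabla u|$, and that $u\in W^{2,p}$ for all finite $p$.

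Let $Z=u^{-1}(\partial W)$ be the contact set. Outside $Z$ we have $\tau=0$. Near $\partial W$, let $s$ be the signed distance to $\partial W$, positive inside. Variations along vector fields tangent to the level sets of $s$ stay in $W$ for both signs. Variations along $\nabla s$ stay in $W$ for the positive sign. Therefore, almost everywhere on $Z$,
\begin{equation}\label{eq:sign}
\tau=\mu\,\nabla s,\qquad\mu\le0 .
\end{equation}
The function $s\circ u$ is of class $W^{2,p}$ and vanishes on $Z$, so its first and second derivatives vanish almost everywhere on $Z$. At such points $du$ is tangent to $\partial W$, and
\begin{equation}\label{eq:contact}
\langle\nabla du,\nabla s\rangle=-u^*\Hess s .
\end{equation}
In particular, $\Delta u$ is almost everywhere orthogonal to $du$. So $\langle u_z,u_z\rangle dz^2$ is a holomorphic quadratic differential on $S^2$. It must vanish, and $u$ is weakly conformal.

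It remains to verify \eqref{eq:saddle}. Outside $Z$ the shape operator $A$ has trace zero, and $\det A=-\frac12|A|^2$. Almost everywhere on $Z$, equation \eqref{eq:contact} says that $A$, taken with respect to the normal $\nabla s$, is the shape operator of $\partial W$. So it is bounded, and by strict $2$-convexity its larger eigenvalue is at least some constant $c_0>0$. By \eqref{eq:sign} its trace is non-positive, so the other eigenvalue is at most $-c_0$. This gives \eqref{eq:saddle} on $Z$.
\end{proof}

\section{The topology of real projective three-manifolds}

\subsection{The $2$-convex pieces}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $M$ be a connected $2$-convex real projective three-manifold, with empty or convex boundary. Then the universal covering of $M$ is either $\bbS^3$ or contractible. In particular, $M$ is irreducible.
\end{theorem}
\begin{proof}
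The interior of $M$ is $2$-convex. Indeed, let $T\to M$ be a projective tetrahedron such that $T'$ maps to the interior. If a point of the remaining open face maps to $\partial M$, then by convexity so does a neighborhood of it in the face. The whole face then maps to $\partial M$, together with its edges, which is impossible. So we may assume that $\partial M$ is empty.

Let $X$ be the universal covering, and suppose that $X\neq\bbS^3$. Then $X$ is non-compact, and it suffices to show that $\pi_2(X)=0$. If not, Proposition \ref{prop:exhaust} gives a connected strictly $2$-convex compact domain $W$ which contains an essential sphere of $X$. Let $u:S^2\to W$ be as in Proposition \ref{prop:sphere}. By Theorem \ref{thm:saddle}, $D\circ u$ is an open map onto a great sphere $P$. So $u(S^2)$ is a compact open subset of the surface $D^{-1}(P)$.

Let $x$ be a minimum point of $\delta$ on $u(S^2)$, and let $\Delta\subset u(S^2)$ be a small triangle around $x$. Put $\lambda=\sin\delta(x)\,\langle\,\cdot\,,x\rangle$. By Lemma \ref{lem:half} we have $\lambda<\sin\delta(x)\le\sin\delta$ on $\partial\Delta$. Lemma \ref{lem:min} now gives $\sin\delta(x)>\lambda(x)=\sin\delta(x)$, which is absurd.

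Irreducibility follows from $\pi_2(M)=0$ and Perelman's proof of the Poincar\'e conjecture.
\end{proof}

\subsection{The concave affine pieces}
We recall Choi's decomposition, see \cite{C1} and \cite[\S1.2 and Theorem 1.2]{C3}. For a piece $N$, let $N_h$ denote its holonomy covering, which corresponds to the kernel of the holonomy homomorphism. A \emph{half-space} in a manifold which develops into $\bbR^3$ is an open subset that develops diffeomorphically onto an open half-space.

\begin{theorem}[Choi]\label{thm:choi}
Let $M$ be a closed connected real projective three-manifold which is not $2$-convex. Then $M$ can be cut along finitely many disjoint closed surfaces into compact pieces with the following properties.
\begin{enumerate}
\item Each piece is $2$-convex with convex boundary, or it is concave affine. Each of the surfaces borders a concave affine piece.
\item If $N$ is concave affine, then either the interior of $N_h$ is an affine space (type I), or $N_h$ develops into an affine space $\bbR^3$ preserved by the holonomy of $N$, and its interior is a union of half-spaces (type II).
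\item If a concave affine piece has compressible boundary, then it contains a toral $\pi$-submanifold, or $M$ is an affine Hopf manifold, with universal covering $\bbR^3-\{0\}$.
\end{enumerate}
\end{theorem}

The following lemma is close to Choi's analysis of these pieces in \cite{C3}. We prove it in the form we need.

\begin{lemma}\label{lem:concave}
Let $N$ be a concave affine piece. Then $N_h$ is contractible, or $N=M$ and $\pi_2(M)=0$, or $N=M$ and $N_h=\bbR^3-\{0\}$.
\end{lemma}
\begin{proof}
Let $U$ be the interior of $N_h$. We may assume that $N$ is of type II and that $U\neq\bbR^3$. Each half-space of $U$ is then contained in a maximal one. Write $P\sim P'$ if two half-spaces meet. Their union then develops injectively, and it contains half-spaces with every inner normal between the inner normals $n$ and $n'$. If $P\sim P'$ are maximal and distinct, then $n$ and $n'$ are linearly independent. We use repeatedly:
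\begin{itemize}
\item[$(*)$] If $P\sim P'\sim P''$ and the three images have a common point, then $P,P',P''$ have a common point. This applies whenever $0$ is not in the convex hull of $n,n',n''$.
\end{itemize}

\emph{Case 1: some chain $P\sim P'\sim P''$ has independent normals.} The union of these three contains half-spaces whose normals fill an open set. Let $P_1,P_2$ be maximal half-spaces whose images overlap, and join them to $P$ by finite chains of maximal half-spaces. Choose $Q\subset P\cup P'\cup P''$ whose normal is not in the span of any two normals of these chains. By $(*)$, $Q$ meets all members of the chains. The images of $P_1$, $Q$ and $P_2$ have a common point, so $P_1\sim P_2$. Hence $U$ develops injectively, and $U=\bbR^3-K$ for a closed convex set $K$.

Suppose that $K$ contains a ray with direction $v$. Translation by $-tv$, $t\geq0$, maps $U$ into itself. We have $\langle n,v\rangle\le0$ for all normals $n$, and the inequality is strict for some half-space, because the normals span $\bbR^3$. Every compact subset of $U$ is eventually translated into this half-space. So $U$ is contractible. There remains the case that $K$ is compact.

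\emph{Case 2: there is no such chain.} Then all normals lie in one plane, and $U=U'\times\bbR$, where the surface $U'$ is a union of half-planes over $\bbR^2$. In particular $\pi_2(U)=0$. If $U'$ is simply connected, then $U$ is contractible. Otherwise, take a shortest closed chain of maximal half-planes which represents a non-trivial loop. By $(*)$, its normals turn in the same sense at every step, through a total angle $2\pi m$ with $m\geq1$. For large $R$, the union of the chain contains a half-plane $Q_\theta$ over $\{\langle\,\cdot\,,n_\theta\rangle>R\}$ for each angle $\theta\in\bbR/2\pi m\bbZ$. By $(*)$, $Q_\theta\sim Q_{\theta'}$ whenever $|\theta-\theta'|<\pi$.

Induction along chains, again using $(*)$, shows that every maximal half-plane $P$ contains some $Q_\theta$. A point of $P$ whose image has norm larger than $R$ then lies in some $Q_{\theta'}$ with $|\theta-\theta'|<\pi$. So $U'$ is a finite covering over the exterior of the $R$-disc. Consequently no point of $\partial N_h$ lies over this exterior.

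\emph{Final step.} In both remaining situations, the holonomy group $G$ of $N$ acts affinely on a quotient $\bbR^d$ of $\bbR^3$, with $d=3$ or $d=2$, and the image of $U$ contains the complement of a bounded set. We claim that a compact $G$-invariant set $B\subset\bbR^d$ has at most one point. Indeed, $G$ acts on the affine span of $B$ with a fixed point, and it preserves a Euclidean metric there. If this span had positive dimension, it would contain points of the image of $U$ whose entire orbits are arbitrarily far away. This contradicts the compactness of $N_h/G$.

In Case 1 it follows that $K$ is a point. In Case 2 we apply the claim to the closure of the image of $\partial N_h$. In both cases the surface $\partial N_h$ develops into a line, so it is empty and $N=M$.
\end{proof}

\subsection{Closed manifolds}
\begin{theorem}\label{thm:reeb}
Let $M$ be a closed connected real projective three-manifold. Then $M$ is irreducible, or its universal covering is $\bbR^3-\{0\}$, or one of its pieces contains a toral $\pi$-submanifold. If $M$ is a non-trivial connected sum, the last alternative holds.
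\end{theorem}
\begin{proof}
Assume that the last two alternatives fail. We show that $\pi_2(M)=0$. By Theorem \ref{thm:main} we may assume that $M$ is not $2$-convex, and we cut it as in Theorem \ref{thm:choi}. By Lemma \ref{lem:concave} we may also assume that $N_h$ is contractible for every concave affine piece $N$. Then the holonomy is injective on $\pi_1(N)$, so that $\pi_1(N)$ injects into $\pi_1(M)$. Moreover $\partial N$ is incompressible in $N$, by Theorem \ref{thm:choi} (3).

It follows that the cutting surfaces lift to simply connected surfaces in the universal covering $X$ of $M$. By van Kampen's theorem, they cut $X$ into universal coverings of the pieces. These are contractible, by the above and by Theorem \ref{thm:main}. The Mayer--Vietoris sequence gives $\pi_2(M)=H_2(X)=0$.

Finally, the only non-trivial connected sum covered by $\bbR^3-\{0\}$ is $\RP^3\#\RP^3$, and it is not real projective \cite{CG}.
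\end{proof}

\appendix

\section{Quotients of domains in odd dimensions}
Let $M=\Omega/\Gamma$ be a closed manifold, where $\Omega\subset\bbS^n$ is open and connected, and $\Gamma\le\SL^\pm(n+1,\bbR)$ acts freely and properly on $\Omega$. This includes the quotients of domains in $\RP^n$ and in $\bbR^n$. We call a connected sum \emph{non-trivial} if neither summand is homeomorphic to a sphere.

\begin{theorem}\label{thm:odd}
If $n=2m+1\geq3$, then $M$ is not a non-trivial connected sum.
\end{theorem}

\paragraph{The cohomological index.}
For a space $A$ with a free involution, let $\ind A$ be the largest $k$ such that $w^k\neq0$ in the \v Cech cohomology of the quotient with coefficients $\bbZ/2$. Here $w$ is the class of the double covering, and $\ind\emptyset=-1$. We use the following standard properties for symmetric subsets of spheres, see \cite{FR}.
\begin{enumerate}
\item The index does not decrease under odd maps, and $\ind\bbS^k=k$.
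\item $\ind(A\cup A')\le\ind A+\ind A'+1$ for open sets, and a compact set has neighborhoods of the same index. The index of a disjoint union of compact sets is the maximum of the indices.
\item The join of a compact set $A$ with $\bbS^{k-1}$ has index $\ind A+k$.
\item Disjoint compact sets $A,A'\subset\bbS^n$ satisfy $\ind A+\ind A'\le n-1$.
\end{enumerate}
The last property holds because non-zero classes of complementary dimensions in $H_*(\RP^n;\bbZ/2)$ intersect.

\begin{lemma}\label{lem:index}
If $\Gamma$ is infinite, then $\bbS^n-\Omega$ contains a compact symmetric set of index at least $m$.
\end{lemma}
\begin{proof}
Write a sequence of distinct elements of $\Gamma$ as $p_k\sigma_kq_k$. Here $p_k\to p$ and $q_k\to q$ are orthogonal, and $\sigma_k$ is diagonal with entries $s_1\geq\dots\geq s_{2m+2}>0$, whose ratios converge in $[0,\infty]$. Put $\Lambda^-=\bbS^n-q\Omega$ and $\Lambda^+=\bbS^n-p^{-1}\Omega$. By properness, if $x_k\to x$ and $\sigma_kx_k\to y$ in $\bbS^n$, then $x\in\Lambda^-$ or $y\in\Lambda^+$.

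Suppose that $s_{m+1}/s_{m+2}\to\infty$. Take $y$ in the span of the first $m+1$ basis vectors and $x$ in the span of the others, and put $x_k=x+\sqrt{s_{m+1}s_{m+2}}\,\sigma_k^{-1}y$. This shows that one of the two corresponding great $m$-spheres lies in $\Lambda^+$ or $\Lambda^-$, respectively.

Otherwise, split $\bbR^{n+1}=V_+\oplus V_0\oplus V_-$ according to whether $s_i/s_{m+1}$ tends to infinity, to a positive number, or to zero. The dimensions $d_\pm$ and $d_0$ satisfy $d_\pm\le m$ and $d_0\geq2$. Let $L$ be the limit of $\sigma_k/s_{m+1}$ on $V_0$. Let $\theta$ be a unit vector in $V_0$, let $v_\pm\in V_\pm$, and put $x_k=\theta+v_-+s_{m+1}\sigma_k^{-1}v_+$. Then $x_k\to\theta+v_-$ and $\sigma_kx_k/s_{m+1}\to L\theta+v_+$. So the unit sphere of $V_0$ is the union of the closed sets
$$C^-=\{\theta\mid[\theta+V_-]\subset\Lambda^-\},\qquad C^+=\{\theta\mid[L\theta+V_+]\subset\Lambda^+\}.$$
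Put $A^\pm=C^\pm\cap-C^\pm$. The complement of $A^+\cup A^-$ is the disjoint union of the open set $\{\theta\notin C^+,\ -\theta\notin C^-\}$ and its negative, so it has index at most zero. By (2),
$$\ind A^++\ind A^-\geq d_0-3 .$$
If $A^\pm$ is non-empty, then $\Lambda^\pm$ contains a copy of its join with the unit sphere of $V_\pm$, which has index $\ind A^\pm+d_\pm$. If both sets are non-empty, these two indices add up to at least $2m-1$, so one of them is at least $m$. If, say, $A^+$ is empty, then $A^-$ is not, and $\ind A^-+d_-\geq2m-d_+\geq m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Suppose that $M=M_1\#M_2$ is non-trivial. Lift the separating sphere to $\Sigma\subset\Omega$. Let $\Omega_1,\Omega_2$ be the adjacent components of the preimages of the punctured summands. By the generalized Schoenflies theorem, $\Sigma$ bounds closed topological balls $B_i\supset\Omega_i$ in $\bbS^n$. If $\Omega_i$ had trivial stabilizer, it would equal $B_i$, and $M_i$ would be a sphere. So there are elements $\gamma_i\neq1$ which stabilize $\Omega_i$. They move $\Sigma$ to another boundary component of $\Omega_i$, whence
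$$\gamma_1B_2\subset\inte B_1,\qquad\gamma_2B_1\subset\inte B_2 .$$
In particular, $\Gamma$ is infinite.

Let $A$ be given by Lemma \ref{lem:index}. It is the disjoint union of the compact sets $A\cap B_i\cap-B_i$, $i=1,2$, and of a compact set with an odd map to $\bbS^0$. Since $m\geq1$, we may assume that $A\subset B_1$. Then $A'=\gamma_2A$ is symmetric and has index at least $m$. It lies in $\inte B_2$, so it misses both $B_1$ and $-B_1$. The inclusion of $A$ extends to a map from the cone over $A$ to $B_1$, and hence to an odd map $A*\bbS^0\to B_1\cup-B_1$. Its image has index at least $m+1$ and is disjoint from $A'$. This contradicts (4).
\end{proof}

\section{Example of a connected sum in even dimensions}
In even dimensions, hemispheres of the middle dimension can serve as the limit sets of a Schottky group. Domains of discontinuity of this kind were found for positive representations, in dimensions $4k+2$, by Stecker--Treib \cite{ST} and Burelle--Treib \cite{BT}. For two generators a general position argument works in every even dimension.

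\begin{theorem}\label{thm:even}
Let $n=2m\geq4$ and $k\geq2$. There is a closed quotient of a domain in $\bbS^n$ which is homeomorphic to the connected sum of $k$ copies of $S^1\times S^{n-1}$.
\end{theorem}
\begin{proof}
Choose generic subspaces $V_1,\dots,V_4\subset\bbR^{2m+1}$ of dimension $m+1\geq3$. For $i<j$, the intersection $V_i\cap V_j$ is spanned by a vector $v_{ij}$. The three such vectors in each $V_i$ are independent. So there are linear forms $\lambda_i$ on $V_i$ with $\lambda_i(v_{ij})>0>\lambda_j(v_{ij})$ for all $i<j$. The hemispheres $H_i=\bbS^n\cap V_i\cap\{\lambda_i\geq0\}$ are pairwise disjoint. Choose disjoint smooth closed balls $B_i$ which contain them in their interiors.

In the decomposition $\ker\lambda_1\oplus\bbR v_{12}\oplus\ker\lambda_2$, with coordinates $(x_+,x_0,x_-)$, we have
$$H_1=\{x_-=0,\ x_0\geq0\},\qquad H_2=\{x_+=0,\ x_0\le0\}.$$
Let $g_t$ act on the three summands by $t$, $1$ and $t^{-1}$. A point outside $H_2$ has $x_+\neq0$ or $x_0>0$. So, as $t\to\infty$, the $g_t$-images of a compact subset of $\bbS^n-H_2$ accumulate only on $H_1$. For large $t$, therefore, $g=g_t$ maps $\bbS^n-\inte B_2$ onto a ball $B_1'\subset B_1$. In the same way we obtain an element $h$ which maps $\bbS^n-\inte B_4$ onto a ball $B_3'\subset B_3$.

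Let $F$ be the complement of the interiors of $B_1',B_2,B_3',B_4$. By Klein's combination argument, $g$ and $h$ generate a free group which acts freely and properly on the union of the translates of $F$, and this union is a domain. The quotient is $F$ with its boundary spheres identified in pairs, and it is orientable. This is the case $k=2$. Its finite cyclic coverings give all $k\geq2$.
\end{proof}

By Example \ref{ex:segments}, the domain $\bbS^n-(H_1\cup H_2)$ is $(n-1)$-convex, because $m\geq2$. It contains the essential sphere $\partial B_1$. Thus \emph{the analogue of Theorem \ref{thm:main} is false in every even dimension $n\geq4$}.

\end{document}
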